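\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\Q}}
\DeclareMathOperator{\divv}{div}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Finiteness of primitive points]{A Short Proof of the Finiteness of\\
Low Degree Primitive Points on Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khawaja and Siksek gave conditions on the genus, gonality and Jacobian of a
curve over $\Q$ under which only finitely many points of degree $d$ generate a
primitive number field. Their proof combines Faltings' theorem on subvarieties
of abelian varieties with the Castelnuovo--Severi theorem and a theorem of
Debarre and Fahlaoui. We deduce their result, in full, from Faltings' theorem
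and Riemann--Roch by two dimension counts. The main simplification is an
elementary argument, valid in every characteristic, showing that an abelian
variety with a translate in $W_d$ has dimension at most $d/2$ when $d$ is less
than the genus.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \textbf{curve} is smooth, projective and geometrically
irreducible. Let $C$ be a curve over $\Q$. Its \textbf{$\Q$-gonality} is the
smallest degree of a non-constant function in $\Q(C)$. The \textbf{degree} of a
point $P \in C(\Qbar)$ is $[\Q(P):\Q]$, and $P$ is \textbf{primitive} when no
field lies strictly between $\Q$ and $\Q(P)$. Following \cite{BELOV}, a point
$P$ of degree $d$ is \textbf{$\PP^1$-isolated} when no function
$f \in \Q(C)$ of degree $d$ satisfies $f(P) \in \PP^1(\Q)$.

This note gives a short proof of the main results of Khawaja and Siksek
\cite[Theorems 1 and 2]{KS}.

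\begin{thm}[Khawaja and Siksek]\label{thm:isolated}
Suppose $C/\Q$ has genus $g$ and $\Q$-gonality $m \ge 2$, and that the integer
$d \ge 2$ satisfies
\begin{equation}\label{eqn:cond}
    d \ne m, \qquad g \; > \; (m-1)(d-1).
\end{equation}
If a point $P$ of degree $d$ is not $\PP^1$-isolated, then some subfield of
$\Q(P)$ has index $d^\prime$, where $1<d^\prime<d$ and
$d^\prime \mid \gcd(d,m)$. Consequently a point of degree $d$ is
$\PP^1$-isolated whenever it is primitive, or $d$ is prime, or $\gcd(d,m)=1$.
\end{thm}

\begin{thm}[Khawaja and Siksek]\label{thm:finite}
Keep the hypotheses on $C$, $g$, $m$, $d$ of Theorem~\ref{thm:isolated}, and
assume that the Jacobian $J$ of $C$ satisfies one of two conditions:
\begin{enumerate}[(a)]
\item $J(\Q)$ is finite;
\item $d \le g-1$, and each abelian subvariety $A/\Q$ of $J$ with
$\dim A \le d/2$ has finitely many rational points.
\end{enumerate}
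Then the set of primitive points of degree $d$ on $C$ is finite. When $d$ is
prime or $\gcd(d,m)=1$, so is the set of all points of degree $d$.
\end{thm}

The case $m=2$ gives the following statement \cite[Corollary 5]{KS}. It applies,
for instance, whenever $J$ is simple and $3 \le d \le g-1$.

\begin{cor}\label{cor:hyp}
Suppose $C/\Q$ has genus $g$ and a function of degree $2$ defined over $\Q$.
Let $3 \le d \le g$, and assume (a) or (b). Then $\Q(P)$ has a subfield of
index $2$ for all but finitely many points $P$ of degree $d$. For odd $d$
there are therefore only finitely many points of degree $d$.
\end{cor}

The proof in \cite{KS} has three substantial ingredients. The first is the
Castelnuovo--Severi theorem, derived there from intersection theory and
adjunction on a product of curves. The second is Faltings' theorem
\cite{Faltings}. The third, which accounts for the threshold $d/2$ in (b), is
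quoted from Debarre and Fahlaoui \cite[Corollary 3.6]{DF}: if $d<g$, an
abelian subvariety of $J$ with a translate in the locus $W_d$ of effective
classes of degree $d$ has dimension at most $d/2$. Debarre and Fahlaoui work
over $\mathbb{C}$, reduce to the case $d=g-1$, and study the Gauss map of the
theta divisor; see also Ciliberto, Mendes Lopes and Pardini
\cite[Section 3]{CMP}. We note that Vojta \cite[Corollary 0.3]{Vojta} has a
related finiteness theorem with no condition on $J$. It requires
$g>m(d-1)+1$, so it does not cover the range \eqref{eqn:cond}.

We retain Faltings' theorem, which is needed only in case (b), and quote
neither of the other two results. The remaining background consists of
Riemann--Roch, the existence of the Jacobian, and basic facts on fields and
dimension. In place of the theorem of Debarre and Fahlaoui we use one
observation: if $x+A \subseteq W_d$ and $a=\dim A$, then
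\begin{equation}\label{eqn:key}
    A+W_a \; \subseteq \; x+A-W_{d-a}.
\end{equation}
The right side has dimension at most $d$. For $d<g$ the left side has
dimension $2a$, and so $2a \le d$. No tangent spaces, canonical divisors or
theta divisors enter.

This use of \eqref{eqn:key} appears to be new, and we claim no novelty for the
other ingredients. The idea of comparing a function of degree $d$ with the
gonality map is taken from \cite{KS}. The count of monomials that replaces
intersection theory is the classical proof of Riemann's inequality for the
genus; compare \cite[Section 3.11]{Stichtenoth}. The method of injecting points
into $W_d$ and applying Faltings' theorem goes back to \cite{HS} and \cite{AH};
see also \cite[Theorem 4.2]{BELOV}. The dimension of $A+W_a$ is known
(in \cite[Section 2.2]{CMP} it comes from Poincar\'e's formula), and we compute
it by the usual argument for a curve that generates an abelian variety.

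Section~\ref{sec:isolated} contains the proof of Theorem~\ref{thm:isolated},
and Section~\ref{sec:abelian} that of the bound $2a \le d$.
Theorem~\ref{thm:finite} and its corollary follow in
Section~\ref{sec:finite}, which ends with two remarks not needed for the proofs.

\section{Proof of Theorem~\ref{thm:isolated}}\label{sec:isolated}

For a divisor $D$ on $C$ defined over $\Q$, let $L(D)$ be the $\Q$-vector
space consisting of $0$ and the functions $h \in \Q(C)^\times$ with
$\divv(h)+D \ge 0$. By the Riemann--Roch theorem,
\begin{equation}\label{eqn:RR}
    \dim L(D) \; \ge \; \deg D+1-g, \qquad
    \text{with equality if } \deg D>2g-2.
\end{equation}
The same statement holds for a curve over an algebraically closed field.

\begin{proof}[Proof of Theorem~\ref{thm:isolated}]
Put $F=\Q(C)$. Choose $t \in F$ of degree $m$, and $f \in F$ of degree $d$
with $f(P) \in \PP^1(\Q)$. Set
\[
    E=\Q(t,f), \qquad d^\prime=[F:E].
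\]
Then $d^\prime$ divides both $m=[F:\Q(t)]$ and $d=[F:\Q(f)]$. As $m$ is the
gonality and $d \ne m$, we have $d^\prime \le m<d$.

The residue fields at $P$ of the tower $\Q(f) \subseteq E \subseteq F$ form a
tower $\Q \subseteq K \subseteq \Q(P)$. A residue degree is at most the degree
of the corresponding field extension, so $[K:\Q] \le d/d^\prime$ and
$[\Q(P):K] \le d^\prime$. The product of these two degrees is $d$. Hence
$K$ has index exactly $d^\prime$ in $\Q(P)$.

It remains to exclude $d^\prime=1$. In that case $f$ has degree $m$ over
$\Q(t)$, so for each $n \ge 0$ the monomials
\[
    t^i f^j, \qquad 0 \le i \le n, \quad 0 \le j \le m-1,
\]
are linearly independent over $\Q$. They lie in $L(nM+(m-1)D)$, where $M$ and
$D$ are the divisors of poles of $t$ and $f$. For large $n$, \eqref{eqn:RR}
gives
\[
    m(n+1) \; \le \; nm+(m-1)d+1-g.
\]
This says that $g \le (m-1)(d-1)$, contrary to \eqref{eqn:cond}.
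\end{proof}

\section{Abelian Varieties in $W_d$}\label{sec:abelian}

In this section $C$ is a curve of genus $g$ over an algebraically closed field
of any characteristic. Its Jacobian $J$ has dimension $g$. Fix $O \in C$, and
let $W_n$ be the image of
\[
    \sigma_n \; : \; C^n \rightarrow J, \qquad
    (P_1,\dotsc,P_n) \mapsto [P_1+\cdots+P_n-nO].
\]
Thus $W_0=\{0\}$ and $W_n \subseteq W_n+W_1=W_{n+1}$. By \eqref{eqn:RR} every
class of degree $g$ is effective, so $W_g=J$.

For $X$, $Y \subseteq J$ we write
$X \pm Y=\{u \pm v : u \in X,\ v \in Y\}$. If $X$ and $Y$ are closed and
irreducible, then $X \pm Y$ is an image of the projective variety $X \times Y$.
It is therefore closed and irreducible, of dimension at most $\dim X+\dim Y$.
For the same reason $W_n$ is closed and irreducible, of dimension at most $n$.

Over $\mathbb{C}$, the next statement is the bound of Debarre and Fahlaoui.

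\begin{prop}\label{prop:half}
Let $A$ be an abelian subvariety of $J$ of dimension $a$. If $d<g$ and
$x+A \subseteq W_d$ for some $x \in J$, then $2a \le d$.
\end{prop}

\begin{proof}
We bound $\dim(A+W_a)$ from above and from below.

\emph{Upper bound.} The closed set $\sigma_d^{-1}(x+A) \subseteq C^d$ maps
onto $x+A$, so it has an irreducible component $Z$ of dimension at least $a$.
The function field of $Z$ is generated by functions pulled back from the $d$
factors $C$. Extract a transcendence basis from these generators. It has at
least $a$ elements, and no two come from the same factor, since $C$ is a curve.
Hence the projection $Z \rightarrow C^a$ to some $a$ of the factors is
dominant. As $Z$ is projective, this projection is surjective.

In other words, any $a$ points of $C$ can be completed, by $d-a$ further
points, to a tuple whose image under $\sigma_d$ lies in $x+A$. Thus
$W_a \subseteq x+A-W_{d-a}$. Adding $A$ to both sides gives \eqref{eqn:key},
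because $A+A=A$. Therefore
\[
    \dim(A+W_a) \; \le \; a+(d-a) \; = \; d.
\]
In particular $A+W_a \ne J$.

\emph{Lower bound.} Consider the chain of irreducible closed sets
\[
    A \; \subseteq \; A+W_1 \; \subseteq \; \cdots \; \subseteq \; A+W_a.
\]
If a term $X$ were equal to the next, then $X=X+W_1$. Iterating would give
$X=X+W_g=J$, which has just been excluded. So the dimension rises at each of
the $a$ steps, and $\dim(A+W_a) \ge 2a$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:finite} and its corollary}
\label{sec:finite}

The only deep result that we use is the following theorem \cite{Faltings},
in the form in which it is used in \cite{KS}.

\begin{thm}[Faltings]\label{thm:Faltings}
If $V$ is a closed subvariety of an abelian variety $B$, both defined over a
number field $K$, then $V(K)$ is a finite union of sets $x+A(K)$, where
$x \in V(K)$ and $A/K$ is an abelian subvariety of $B$ with $x+A \subseteq V$.
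\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $S$ be the set of Galois orbits of $\PP^1$-isolated points of degree $d$,
each regarded as an effective divisor of degree $d$. By
Theorem~\ref{thm:isolated}, both assertions follow if $S$ is finite. We may
assume that $S$ has an element $D_0$. Let $V$ be the image of the morphism
\[
    C^d \rightarrow J, \qquad (P_1,\dotsc,P_d) \mapsto [P_1+\cdots+P_d-D_0].
\]
This is a closed subvariety defined over $\Q$, and over $\Qbar$ it is a
translate of $W_d$.

The map $S \rightarrow V(\Q)$ given by $D \mapsto [D-D_0]$ is injective.
Indeed, if $D \ne D^\prime$ have the same image, then $D^\prime-D=\divv(f)$,
and by Hilbert's Theorem 90 we can take $f \in \Q(C)$. Distinct orbits are
disjoint, so $D$ is the divisor of poles of $f$. Then $f$ has degree $d$ and
sends the points of $D$ to $\infty$, contrary to $D \in S$.

Finally, $V(\Q)$ is finite. Under (a) this is clear. Under (b), write $V(\Q)$
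as a finite union of sets $x+A(\Q)$ as in Theorem~\ref{thm:Faltings}. Each $A$
has dimension at most $d/2$ by Proposition~\ref{prop:half}, so each $A(\Q)$ is
finite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyp}]
Here $m=2$, and $3 \le d \le g$ gives \eqref{eqn:cond}. We have just shown that
only finitely many points of degree $d$ are $\PP^1$-isolated.
Theorem~\ref{thm:isolated} applies to all the others, and forces $d^\prime=2$.
\end{proof}

\subsection{A Remark on Covers of Curves of Positive Genus}
The same proofs give the relative versions \cite[Theorems 8 and 9]{KS}. Let
$\pi : C \rightarrow C^\prime$ be a morphism over $\Q$ to a curve of genus
$g^\prime \ge 1$. Let $m \ge 2$ now denote its degree, and replace
\eqref{eqn:cond} by
\[
    g \; > \; mg^\prime+(m-1)(d-1).
\]
Then Theorems~\ref{thm:isolated} and~\ref{thm:finite} remain true. To see this,
replace $\Q(t)$ in Section~\ref{sec:isolated} by $F^\prime=\pi^*\Q(C^\prime)$,
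so that $E=F^\prime(f)$. Only the inequalities $1<d^\prime<d$ need attention.
If $d^\prime=d$ then $F^\prime \subseteq \Q(f)$, which L\"uroth's theorem
forbids. If $d^\prime=1$, take a divisor $B$ on $C^\prime$, defined over $\Q$
and of large degree $b$, and a basis $\{u_i\}$ of $L(B)$. The functions
$(\pi^* u_i)f^j$ with $0 \le j \le m-1$ are linearly independent elements of
$L(\pi^*B+(m-1)D)$. Hence
\[
    m(b+1-g^\prime) \; \le \; mb+(m-1)d+1-g,
\]
that is, $g \le mg^\prime+(m-1)(d-1)$, a contradiction. The proof of
Theorem~\ref{thm:finite} is unchanged.

\subsection{A Remark on Proposition~\ref{prop:half}}
The argument of Section~\ref{sec:abelian} also yields the more general
inequality \cite[Proposition 3.3]{DF}, in every characteristic. In the
notation of that section, let $Y \subseteq W_d$ be closed and irreducible with
$Y+A=Y$. Suppose that the complete linear series of degree $d$ attached to
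each point of $Y$ has dimension at least $r \ge 0$, and that $d-r<g$. Then
\[
    \dim Y+\dim A+2r \; \le \; d.
\]
Indeed, $\sigma_d^{-1}(Y)$ has a component of dimension at least
$n=\dim Y+r$. The first half of the proof gives
$A+W_n \subseteq Y-W_{d-n}$, so $\dim(A+W_n) \le d-r<g$. The second half then
gives $\dim(A+W_n) \ge \dim A+n$. When $A=0$ and $Y$ is a point, this is
Clifford's inequality.

\end{document}
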